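\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Lp}{\mathsf L}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}

\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}
\newtheorem{cl}[thm]{COROLLARY}
\theoremstyle{definition}
\newtheorem{defin}[thm]{DEFINITION}
\theoremstyle{remark}
\newtheorem{remarks}[thm]{REMARKS}
\numberwithin{equation}{section}

\begin{document}

\title[Three-term expansion of the entanglement entropy on the half-plane]{Area law, edge logarithm and corner terms for the entanglement entropy of the Landau Hamiltonian on the half-plane}
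\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Entanglement entropy, area law, Landau Hamiltonian on half-plane, edge states}

\begin{abstract}
We determine the R\'enyi entanglement entropies of ground states of the Landau Hamiltonian on the half-plane, up to an error that vanishes as the region is scaled to infinity. The Fermi energy and the R\'enyi index are arbitrary, the boundary condition is of Dirichlet, Neumann or Robin type, and the region may meet the edge transversally along any finite number of intervals. The expansion consists of the area law of the full plane, the logarithmic multi-interval formula of one chiral fermion for each Fermi momentum, and a sum of constants that depend only on angles. The leading term persists without transversality. On the full plane we show that the area law for a $\mathsf C^2$-smooth region holds with an error of order $1/L$, so that there is no constant term.
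\end{abstract}

\maketitle
\tableofcontents

\section{Motivation}

A ground state of non-interacting fermions is determined by a spectral projection of the one-particle Hamiltonian. The entanglement entropy (EE) of a scaled region $L\La$ is a trace built from this projection, and its growth in $L$ reflects how the integral kernel of the projection decays. For the Laplace operator on $\R^d$ the decay is slow and the EE is of order $L^{d-1}\ln L$, see \cite{LSS14}. For the Landau Hamiltonian on $\R^2$ the decay is Gaussian and the EE obeys a strict area law. This was proved by Charles and Estienne \cite{CE20} for the lowest Landau level and by Leschke, Sobolev and Spitzer \cite{LSS20} for any number of levels, in both cases with an error $o(L)$.

Pfeiffer and Spitzer \cite{PS26} recently considered the Landau Hamiltonian on a half-plane, whose spectrum is absolutely continuous. They treat the Dirichlet condition, Fermi energies between the two lowest Landau levels and $\mathsf C^3$-smooth regions. They prove that the EE is $O(L)$, and they identify the leading coefficient when the region keeps a positive distance from the edge. They suggest that the leading term has the same form when the region touches the edge, and they ask about the role of the boundary condition. They also note that nothing beyond order $L$ has been proved for the EE, even on the full plane.

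The physics literature predicts much more. Estienne and St\'ephan \cite{ES20} computed particle-number fluctuations in a related model of a quantum Hall edge. From these they inferred that the edge adds to the EE the logarithmic entropy of a one-dimensional chiral fermion, including its dependence on the end points of several intervals as found by Casini, Fosco and Huerta \cite{CFH05}. Rozon, Bolteau and Witczak-Krempa \cite{RBW20} observed this logarithm numerically for a Dirichlet wall, together with a constant that depends on the angles of contact. In the bulk, Rodr\'iguez and Sierra \cite{RS09,RS10} found no constant term for some smooth regions and a sum of corner constants for polygons.

In this paper we prove an expansion that contains all of these terms. It holds for every Fermi energy, every R\'enyi index, and Dirichlet as well as Robin boundary conditions. The boundary condition changes the coefficient of $\ln L$.

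\medskip
\textbf{Notation:} We write $\N=\{0,1,\dots\}$, $\jb x=(1+|x|^2)^{1/2}$, and $B_R(x)$ for the open disc of radius $R$ about $x$. The letters $C,c$ denote positive constants that are independent of $L$. An estimate containing the exponent $N$ holds for every $N$, with a constant depending on $N$. A \emph{lattice square} is a closed unit square with corners in $\mathbb Z^2$. Functions are identified with multiplication operators, and operators on the half-plane are extended by zero to $\Lp^2(\R^2)$. For $q>0$, $\|\cdot\|_q$ is the (quasi-)norm of the Schatten--von Neumann class $\mathcal S^q$, and $\|\cdot\|$ is the operator or Hilbert-space norm. We freely use H\"older's inequality for these norms and the $q$-triangle inequality $\|A+B\|_q^q\le\|A\|_q^q+\|B\|_q^q$ for $q\le1$.

\section{Introduction}

Let $\Om\coloneqq\R^+\times\R$, $\pi_1\coloneqq-\ii\p_1$ and $\pi_2\coloneqq-\ii\p_2-x_1$. We consider
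\[
H^+\coloneqq\pi_1^2+\pi_2^2\quad\text{on }\Lp^2(\Om)\,,\qquad \p_1f=\beta f\quad\text{on }\p\Om\,.
\]
Here $\beta\in\R\cup\{\infty\}$, where $\beta=\infty$ stands for the Dirichlet condition. We fix $\mu$ above the bottom of the spectrum and put $P^+\coloneqq1(H^+\le\mu)$. For $t\in[0,1]$ let
\[
h_\alpha(t)\coloneqq\tfrac1{1-\alpha}\ln\big(t^\alpha+(1-t)^\alpha\big)\quad(\alpha>0,\ \alpha\ne1)\,,\qquad h_1(t)\coloneqq-t\ln t-(1-t)\ln(1-t)\,.
\]
The $\alpha$-R\'enyi EE of a bounded set $\La\subset\Om$ is $S^+_\alpha(\La)\coloneqq\tr h_\alpha(1_\La P^+1_\La)$.

The Fourier transform in $x_2$ turns $H^+$ into the direct integral of the operators
\[
H^+(k)\coloneqq-\frac{\dd^2}{\dd x^2}+(x-k)^2\quad\text{on }\Lp^2(\R^+)\,,\qquad k\in\R\,,
\]
with the same boundary condition. We use the following standard facts, see \cite{BP99,DH93,FLRV}. The spectrum of $H^+(k)$ consists of simple eigenvalues $\lambda_0(k)<\lambda_1(k)<\cdots$. They are real-analytic in $k$, and
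\begin{equation}\label{band limits}
\lim_{k\to-\infty}\lambda_j(k)=\infty\,,\qquad\lim_{k\to\infty}\lambda_j(k)=2j+1\,.
\end{equation}
Two integers enter our result:
\begin{itemize}
\item $n$ is the number of $j$ such that $\lambda_j(k)\le\mu$ for all large $k$;
\item $\nu\ge1$ is the number of \emph{Fermi momenta}, that is, of points $k$ at which some $\lambda_j-\mu$ changes sign.
\end{itemize}
Both are finite by Lemma \ref{bands}.

Let $P$ be the projection onto the lowest $n$ Landau levels of $H\coloneqq\pi_1^2+\pi_2^2$ on $\Lp^2(\R^2)$, and put $S_\alpha(\La)\coloneqq\tr h_\alpha(1_\La P1_\La)$. Let $\varphi_j$, $j\in\N$, be the normalized Hermite functions. The area-law coefficient of \cite{LSS20} is
\begin{equation}\label{def M}
\mathsf M\coloneqq\int_\R\frac{\dd\xi}{2\pi}\,\tr h_\alpha\Big(1_{(\xi,\infty)}\sum_{j<n}|\varphi_j\rangle\langle\varphi_j|\,1_{(\xi,\infty)}\Big)\,.
\end{equation}
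For $n=1$ this is the number $\mathsf M_0(h_\alpha)$ of \cite{PS26}. For $n=0$ we have $P=0$ and $\mathsf M=0$.

\begin{defin}
A \emph{regular region} is a bounded open set $\La\subset\R^2$, equal to the interior of its closure, whose boundary consists of finitely many disjoint simple closed curves of the following kind. Each is made of finitely many arcs that are $\mathsf C^2$ up to their end points, and the interior angles at the junctions (the \emph{corners}) lie in $(0,2\pi)$.

A regular region $\La\subset\Om$ is \emph{transversal} if
\[
\p\La\cap\p\Om=\{0\}\times\bar I\,,\qquad I=\bigcup_{j=1}^p(u_{2j-1},u_{2j})\,,\qquad u_1<\dots<u_{2p}\,,\quad p\in\N\,,
\]
and if the interior angle $\theta_j$ at each point $(0,u_j)$ lies in $(0,\pi)$.
\end{defin}

For $\La\subset\Om$ we write $\p^+\La\coloneqq\p\La\cap\Om$, and $|\p^+\La|$ for its length. The main result is the following expansion.

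\begin{thm}\label{main thm}
Let $\beta\in\R\cup\{\infty\}$, $\mu>\inf\operatorname{spec}H^+$ and $\alpha>0$. There is a function $\mathsf b:(0,\pi)\to\R$, depending only on $\alpha,\beta,\mu$, such that every transversal region $\La$ satisfies
\begin{equation}\label{main eq}
\begin{split}
S^+_\alpha(L\La)=L|\p^+\La|\,\mathsf M&+\nu\,\frac{1+\alpha}{12\alpha}\sum_{1\le i<j\le2p}(-1)^{i+j+1}\ln\big(L|u_i-u_j|\big)\\
&+\sum_{j=1}^{2p}\mathsf b(\theta_j)+\sum_i\mathsf a(\vartheta_i)+o(1)
\end{split}
\end{equation}
as $L\to\infty$. Here the $\vartheta_i$ are the angles at the corners of $\La$ inside $\Om$, and $\mathsf a$ is defined in \eqref{def a}. In particular, the coefficient of $\ln L$ is $p\nu(1+\alpha)/(12\alpha)$.
\end{thm}

The leading term does not require transversality.

\begin{cl}\label{leading cl}
Let $\alpha,\beta,\mu$ be as above. Let $\La\subset\Om$ be bounded and open, and let the closure of $\p^+\La$ in $\R^2$ be a finite union of rectifiable arcs. Suppose that all but finitely many points of this closure lie in $\Om$ and have a neighbourhood in which $\La$ is the set on one side of a $\mathsf C^2$-curve. Then
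\[
S_\alpha^+(L\La)=L|\p^+\La|\,\mathsf M+o(L)\,.
\]
\end{cl}

To see a logarithm beneath the area term, we first have to improve the error $o(L)$ on the full plane.

\begin{thm}\label{bulk thm}
Let $n\in\N$, $\alpha>0$, and let $\La\subset\R^2$ be a regular region with corner angles $\vartheta_i$. Then, for every $\eta\in(0,1)$,
\[
S_\alpha(L\La)=L|\p\La|\,\mathsf M+\sum_i\mathsf a(\vartheta_i)+O(L^{-1+\eta})\,.
\]
If $\La$ has no corners, then $S_\alpha(L\La)=L|\p\La|\,\mathsf M+O(L^{-1})$.
\end{thm}

\begin{remarks}
\begin{enumerate}
\item[(i)] For the Dirichlet condition, $n=\nu=\#\{j:2j+1<\mu\}$. The setting of \cite{PS26} is $n=\nu=1$. If $\La$ then meets the edge in one interval, the von Neumann entropy is
\[
S_1^+(L\La)=L|\p^+\La|\,\mathsf M_0(h_1)+\tfrac16\ln L+\mathrm{const}+o(1)\,.
\]
\item[(ii)] Corollary \ref{leading cl} allows cusps and tangential contact. It covers the $\mathsf C^3$-smooth regions of \cite{PS26} for which $\p^+\La$ consists of finitely many curves of finite length, and it proves the asymptotics proposed in the remarks after the main theorem there.
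\item[(iii)] For $\beta\in\R$ we have $n=\#\{j:2j+1\le\mu\}$, and $\nu$ can exceed $n$. For the Neumann condition, $\lambda_0$ has a single critical point, which is a minimum below $1$, and $\lambda_1>1$, see \cite{DH93}. Hence $n=0$ and $\nu=2$ for $\mu<1$, and the logarithm is the leading term.
\item[(iv)] Charles and Estienne \cite{CE20} obtain complete expansions for the lowest Landau level and smooth regions when $h_\alpha$ is replaced by a polynomial. The difficulty in Theorem \ref{bulk thm} is the singularity of $h_\alpha$ at $0$ and $1$, where the eigenvalues accumulate.
\end{enumerate}
\end{remarks}

The proof is organized as follows. We regard the EE as a function of the singular values of the block $1_{L\La}P^+1_{\Om\setminus L\La}$. By Section \ref{sec kernel}, this block is approximately the sum of a bulk part and of $\nu$ operators with a Cauchy kernel along the edge. The comparison of $P^+$ with $P$ by local Schatten-norm estimates follows \cite{PS26}. In Section \ref{sec schatten} we show that the entropies of such summands add up, apart from local constants, if the summands interact only near the points $(0,Lu_j)$. The bulk part is evaluated in Section \ref{sec bulk} and the Cauchy operators in Section \ref{sec chiral}. Section \ref{sec contact} verifies the hypothesis on the interaction, and Section \ref{sec proof} combines the results.

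\section{The kernel of the Fermi projection near the edge}\label{sec kernel}

Let $\psi_{j,k}$ be real normalized eigenfunctions of $H^+(k)$ for $\lambda_j(k)$, chosen continuously in $k$. Put $\varphi_{j,k}(x)\coloneqq\varphi_j(x-k)$.

\begin{lemma}\label{bands}
There are only finitely many pairs $(j,k)$ with $\lambda_j(k)\ge\mu\ge\lambda_j(k)$, that is, with $\lambda_j(k)=\mu$. For $\beta=\infty$ each $\lambda_j$ is strictly decreasing. For $\beta\in\R$ each $\lambda_j$ is strictly increasing for large $k$.
\end{lemma}

\begin{proof}
Write $\psi=\psi_{j,k}$. We integrate the identity $\big(\psi'^2+(\lambda_j-(x-k)^2)\psi^2\big)'=-2(x-k)\psi^2$ over $\R^+$ and use the Feynman--Hellmann formula. This gives the formula of \cite{DH93},
\[
\lambda_j'(k)=-\psi'(0)^2+\big(k^2-\lambda_j(k)\big)\psi(0)^2\,.
\]
Since $\psi(0)$ and $\psi'(0)$ cannot both vanish, the monotonicity statements follow. Together with analyticity and \eqref{band limits}, they show that each $\lambda_j$ takes the value $\mu$ finitely often.

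If $2J+1>\mu$, then $\lambda_j\ge\lambda_J>\mu$ for $j\ge J$ outside a compact set of $k$. On this set $\lambda_j\to\infty$ uniformly as $j\to\infty$, by Dini's theorem. So only finitely many $\lambda_j$ reach $\mu$.
\end{proof}

We call a smooth function on a closed set a \emph{Schwartz function} if all its derivatives decay faster than any power.

\begin{lemma}\label{schwartz}
With a suitable sign of $\psi_{j,k}$, the function $d(k,x)\coloneqq\psi_{j,k}(x)-\varphi_{j,k}(x)$ is a Schwartz function on $[k_0,\infty)\times[0,\infty)$ for every $k_0\in\R$. Moreover, $\e^x\psi_{j,k}\in\Lp^2(\R^+)$.
\end{lemma}

\begin{proof}
For $k\ge k_0$, the eigenvalue $\lambda_j(k)$ is bounded and stays a fixed distance away from the other eigenvalues. We have $H^+(k+s)=H^+(k)-2s(x-k)+s^2$ and $\|(x-k)f\|^2\le\langle f,H^+(k)f\rangle+C\|f\|^2$. By analytic perturbation theory, $\lambda_j$ and its eigenprojection $\Pi_j$ therefore extend boundedly to complex discs of a fixed radius, and all their $k$-derivatives are bounded. Since $\p_k\psi_{j,k}=(\p_k\Pi_j)\psi_{j,k}$, each $\|\p_k^b\psi_{j,k}\|$ is bounded. Differentiating the equation $\psi''=((x-k)^2-\lambda_j)\psi$, we find that the $\Lp^2$-norm of any derivative of $d$ on a unit square at $(k,x)$ grows at most polynomially in $|k|+x$.

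Let $\chi$ be smooth with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Then $\|(H^+(k)-2j-1)\chi\varphi_{j,k}\|=O(k^{-N})$ as $k\to\infty$. By \eqref{band limits} and the spectral theorem, $\|d(k,\cdot)\|=O(k^{-N})$ for the right choice of sign.

For $x\ge x_0\coloneqq|k|+C$ we have $(x-k)^2-\lambda_j\ge4$. The $\psi_{j,k}$ are bounded in $\mathsf H^1$, so the maximum principle gives $|\psi_{j,k}(x)|\le C\e^{-2(x-x_0)}$ there. This proves the last claim.

Together, these two bounds show that the $\Lp^2$-norm of $d$ on a unit square at $(k,x)$ is $O(\jb{|k|+x}^{-N})$. The inequality $\|d\|_{\mathsf H^m}^2\le C\|d\|_{\Lp^2}\|d\|_{\mathsf H^{2m}}$ on such squares and Sobolev's embedding complete the proof.
\end{proof}

Let $k_1,\dots,k_\nu$ be the Fermi momenta. Because the eigenvalues are simple, exactly one band function crosses $\mu$ at $k_m$. Let $\phi_m$ be its eigenfunction at $k_m$. Put $\mathsf s_m\coloneqq1$ if the band lies below $\mu$ to the right of $k_m$, and $\mathsf s_m\coloneqq-1$ otherwise.

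\begin{prop}\label{kernel prop}
The operator $E\coloneqq P^+-1_\Om P1_\Om$ has the kernel
\[
E(x,y)=\sum_{m=1}^\nu\e^{\ii k_m(x_2-y_2)}\,e_m(x_1,y_1,x_2-y_2)\,,\qquad x,y\in\Om\,,
\]
where, for all $a,b\in\N$,
\begin{align}
|\p_{y_1}^a\p_t^be_m(x_1,y_1,t)|&\le C\jb{x_1}^{-N}\jb{y_1}^{-N}\jb t^{-1-b}\,,\label{symbol}\\
\Big|e_m(x_1,y_1,t)-\frac{\ii\,\mathsf s_m}{2\pi t}\phi_m(x_1)\phi_m(y_1)\Big|&\le C\jb{x_1}^{-N}\jb{y_1}^{-N}\,t^{-2}\,.\label{symbol asymp}
\end{align}
\end{prop}

\begin{proof}
The fibre of $E$ at $k$ has the kernel
\[
e(k,x_1,y_1)=\sum_{j:\lambda_j(k)\le\mu}\psi_{j,k}(x_1)\psi_{j,k}(y_1)-\sum_{j<n}\varphi_{j,k}(x_1)\varphi_{j,k}(y_1)\,.
\]
Apart from finitely many $k$, the index set of the first sum is constant on each component of $\R\setminus\{k_1,\dots,k_\nu\}$. It is empty on the leftmost component and equals $\{0,\dots,n-1\}$ on the rightmost one.

On each component, $e$ extends to a Schwartz function of $k$ and $x_1,y_1\ge0$. On the leftmost component this is clear, and on the bounded ones it follows from Lemma \ref{schwartz}. On the rightmost one we insert $\psi_{j,k}=\varphi_{j,k}+d$, and every remaining term contains a factor $d$. The jump of $e$ at $k_m$ is $\mathsf s_m\phi_m(x_1)\phi_m(y_1)$.

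Choose a smooth partition of unity $\sum_m\eta_m=1$ with compactly supported derivatives, such that $\eta_m$ vanishes near $k_{m'}$ for $m'\ne m$. Set
\[
e_m(x_1,y_1,t)\coloneqq\int_\R\frac{\dd k}{2\pi}\,\e^{\ii(k-k_m)t}\eta_m(k)\,e(k,x_1,y_1)\,.
\]
Two integrations by parts give \eqref{symbol asymp}. The derivative $\p_t^b$ inserts the factor $(\ii(k-k_m))^b$. We can then integrate by parts $b+1$ times, and only the last step produces a boundary term. This gives \eqref{symbol}.
\end{proof}

\section{Schatten estimates and a gluing lemma}\label{sec schatten}

The first lemma is a standard bound of Birman--Solomyak type \cite{BS77}.

\begin{lemma}\label{smooth kernel}
Let $Q$ be a rectangle with side lengths $l_1,l_2$, let $v$ be a smooth function on $Q$ with values in a Hilbert space, and let $Bf\coloneqq\int_Q\dd y\,v(y)f(y)$. For each $q>0$ there are $r$ and $C$, depending only on $q$, such that
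\[
\|B\|_q\le C|Q|^{1/2}\max_{a+b\le r}\,\sup_Q\big\|(l_1\p_1)^a(l_2\p_2)^bv\big\|\,.
\]
The analogous bound holds on an interval.
\end{lemma}

\begin{proof}
By scaling we may assume that $Q$ is a unit square and that the maximum is $1$. Divide $Q$ into $m^2$ equal squares, and on each replace $v$ by its Taylor polynomial of degree less than $r$. The resulting operator has rank at most $r^2m^2$ and differs from $B$ by $O(m^{-r})$ in norm. So the $i$-th singular value of $B$ is $O(i^{-r/2})$, and we take $r>2/q$.
\end{proof}

The kernel of $P$ is
\begin{equation}\label{P kernel}
P(x,y)=\frac1{2\pi}\mathcal L^{(1)}_{n-1}\big(\tfrac12|x-y|^2\big)\exp\big(-\tfrac14|x-y|^2+\tfrac\ii2(x_1+y_1)(x_2-y_2)\big)
\end{equation}
with a Laguerre polynomial $\mathcal L^{(1)}_{n-1}$, see \cite{LSS20}. The magnetic translations $f\mapsto\e^{\ii a_1x_2}f(x-a)$ commute with $\pi_1$, $\pi_2$ and $P$. Lemma \ref{smooth kernel}, applied after such a translation in the case of $P$, gives for lattice squares $Q,Q'$ and every $q>0$
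\begin{equation}\label{local}
\|1_QP1_{Q'}\|_q\le C\e^{-\dist(Q,Q')^2/8}\,,\qquad\|E1_Q\|_q\le C\jb{\dist(Q,\p\Om)}^{-N}\,.
\end{equation}
If $Q$ meets a set $A$ and $Q'$ meets its complement, then a segment from $Q$ to $Q'$ meets $\p A$. Summation therefore yields, for $q\le1$,
\begin{equation}\label{commutator}
\|[P,1_A]\|_q^q\le C\,\#\{\text{lattice squares that meet }\p A\}\,.
\end{equation}

From now on we fix exponents $0<\sigma<\gamma<\min\{\alpha,1\}$. The function $h_\alpha$ is real-analytic on $(0,1)$ and symmetric about $1/2$. Hence $h_\alpha(t)=g(t(1-t))$, where $g$ extends smoothly to $(0,2\nu+2]$. For $A\in\mathcal S^\sigma$ we put
\[
\Phi(A)\coloneqq\tr g(A^*A)=\tr g(AA^*)\,.
\]
Since $P^+$ and $P$ are projections,
\begin{equation}\label{S as Phi}
S_\alpha^+(\La)=\Phi(1_\La P^+1_{\Om\setminus\La})\,,\qquad S_\alpha(\La)=\Phi(1_\La P1_{\R^2\setminus\La})\,.
\end{equation}

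Let $\|f\|_{(\gamma)}\coloneqq\max_{0\le i\le2}\sup_{0<s\le2\nu+2}s^{i-\gamma}|f^{(i)}(s)|$. Near $0$ we have $g^{(i)}(s)=O(s^{\gamma'-i})$ for some $\gamma'>\gamma$. We may thus approximate $g$ in this norm by cutting it off near $0$, and then approximate the result in $\mathsf C^2$. So \emph{$g$ is a $\|\cdot\|_{(\gamma)}$-limit of polynomials that vanish at $0$}.

As in \cite{PS26}, we use an inequality of Sobolev \cite[Theorem 2.4]{Sob17}. If $X,Y\in\mathcal S^\sigma$ are self-adjoint with spectra in $[0,\nu+1]$, and $f$ is $\mathsf C^2$ on $(0,2\nu+2]$ with $f(0)=0$, then
\begin{equation}\label{sobolev}
|\tr f(X)-\tr f(Y)|\le C\|f\|_{(\gamma)}\|X-Y\|_\sigma^\sigma\,.
\end{equation}
In particular, contractions $A,B\in\mathcal S^\sigma$ satisfy
\begin{equation}\label{Phi cont}
|\Phi(A)-\Phi(B)|\le C\|A-B\|_\sigma^\sigma\,.
\end{equation}

Now let $p\ge1$. We call $z_j\coloneqq(0,Lu_j)$, $1\le j\le2p$, the \emph{contact points}. Let $\tau_j$ be the translation by $z_j$. It commutes with $P$ and $P^+$. We consider families of operators indexed by large $L$, and usually suppress the index.

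\begin{defin}
A family $A$ is \emph{convergent} if $\sup_L\|A\|<\infty$ and, for each $j$, both $\tau_j^*A\tau_j$ and its adjoint converge strongly as $L\to\infty$. The limit $A^{(j)}$ of $\tau_j^*A\tau_j$ is the $j$-th \emph{profile}. The family is \emph{concentrated} if, in addition,
\[
\sup_L\|A\|_\sigma<\infty\qquad\text{and}\qquad\Big\|A-\sum_j\tau_jA^{(j)}\tau_j^*\Big\|_1\to0\,.
\]
\end{defin}

If $\sup_L\|A\|_\sigma<\infty$, then the profiles lie in $\mathcal S^\sigma$, by lower semicontinuity of singular values. A strongly convergent bounded sequence, multiplied from the right by a fixed trace-class operator, converges in trace norm. So the concentrated families form a $*$-ideal in the $*$-algebra of convergent families, and $\tr A\to\sum_j\tr A^{(j)}$ if $A$ is concentrated. The same holds for finite matrices of such families.

\begin{lemma}\label{gluing}
Let $K,A_0,\dots,A_r$, $r\le\nu$, be convergent families of contractions, each of which lies in $\mathcal S^\sigma$ for every $L$. Suppose that $K-\sum_mA_m$ is concentrated, and that $A_m^*A_{m'}$ and $A_mA_{m'}^*$ are concentrated for $m\ne m'$. Then
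\[
\lim_{L\to\infty}\Big(\Phi(K)-\sum_m\Phi(A_m)\Big)=\sum_{j=1}^{2p}\Delta\big(K^{(j)},A_0^{(j)},\dots,A_r^{(j)}\big)\,,
\]
where $\Delta$ is a real number determined by the listed profiles and by $g$.
\end{lemma}

\begin{proof}
First let $X,Y$ be fixed self-adjoint operators with spectra in $[0,\nu+1]$ and $X-Y\in\mathcal S^\sigma$. We compress them by finite-rank projections that tend strongly to the identity. For a polynomial $f$ with $f(0)=0$, we apply \eqref{sobolev} and pass to the limit:
\[
|\tr(f(X)-f(Y))|\le C\|f\|_{(\gamma)}\|X-Y\|_\sigma^\sigma\,.
\]
So this linear functional of $f$ extends by continuity to $f=g$. We call the value $\Delta_0(X,Y)$.

Next let $X,Y$ be convergent families in $\mathcal S^\sigma$ with spectra in $[0,\nu+1]$, such that $X-Y$ is concentrated. For a polynomial $f$, the family $f(X)-f(Y)$ is concentrated, so its trace tends to $\sum_j\tr(f(X^{(j)})-f(Y^{(j)}))$. The bound \eqref{sobolev} is uniform in $L$. We may thus let $f\to g$ and obtain
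\begin{equation}\label{relative}
\tr g(X)-\tr g(Y)\to\sum_j\Delta_0(X^{(j)},Y^{(j)})\,.
\end{equation}

Let $B$ be the column with entries $A_0,\dots,A_r$. By assumption, $K^*K-B^*B$ and $BB^*-\bigoplus_mA_mA_m^*$ are concentrated. We apply \eqref{relative} to both pairs and use $\tr g(B^*B)=\tr g(BB^*)$.
\end{proof}

We close with a criterion for concentration. Let $\omega(x)\coloneqq\jb{x_1}^{-1}\jb{x_2}^{-1}$. For $l\in\N$ let $\chi_l$ be the indicator function of the shell $\{x:2^l\le1+\min_j|x-z_j|<2^{l+1}\}$.

\begin{lemma}\label{criterion}
A family $D$ of integral operators is concentrated if it has the following properties.
\begin{enumerate}
\item[(a)] $|D(x,y)|\le C\sum_j\omega(x-z_j)\omega(y-z_j)$.
\item[(b)] For each $j$, $D(x+z_j,y+z_j)$ converges almost everywhere as $L\to\infty$.
\item[(c)] $\sup_{l,L}\|D\chi_l\|_q<\infty$ for every $q>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
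Let $\omega_j(x,y)$ be the $j$-th summand in (a), and let $D^{(j)}$ be the limit in (b). After translation by $z_j$, the kernel $D\omega_j/\sum_i\omega_i$ tends to $D^{(j)}$ in $\Lp^2$, by dominated convergence. Hence $\|D-\sum_j\tau_jD^{(j)}\tau_j^*\|_2\to0$, and $D$ is convergent with profiles $D^{(j)}$.

Property (a) also gives $\|D\chi_l\|\le\|D\chi_l\|_2\le C2^{-l/2}$. With (c) we get
\[
\|D\chi_l\|_\sigma\le\|D\chi_l\|_{\sigma/2}^{1/2}\,\|D\chi_l\|^{1/2}\le C2^{-l/4}\,.
\]
Summing over $l$ shows that $\sup_L\|D\|_\sigma<\infty$. Interpolation between $\mathcal S^\sigma$ and $\mathcal S^2$ gives the convergence in trace norm.
\end{proof}

\section{The entropy on the full plane}\label{sec bulk}

In this section we prove Theorem \ref{bulk thm}, and we may assume $n\ge1$. For a measurable set $\La\subset\R^2$ let $T_\La\coloneqq P1_\La P$, acting on $\ran P$. With $p_x\coloneqq P(\cdot,x)$ we define the bounded entropy density
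\[
\varrho_\La(x)\coloneqq\langle p_x,h_\alpha(T_\La)p_x\rangle\,.
\]
The operators $T_\La$ and $1_\La P1_\La$ have the same non-zero eigenvalues when $\La$ is bounded, so that $S_\alpha(\La)=\int_{\R^2}\varrho_\La$. Since $T_{\La^c}=1-T_\La$, we have $\varrho_{\La^c}=\varrho_\La$.

The density is covariant under Euclidean motions. For rotations and translations this is gauge invariance. For the reflection $\iota(x)\coloneqq(-x_1,x_2)$, it follows because the antiunitary map $f\mapsto\overline{f\circ\iota}$ commutes with $H$. In particular, the density $\varrho_\Om(x_1)$ of the half-plane depends only on $x_1$ and is even. The Fourier transform in $x_2$ and \eqref{def M} give
\begin{equation}\label{M as density}
\int_\R\dd t\,\varrho_\Om(t)=\mathsf M\,.
\end{equation}

We call $\La$ \emph{thick} if, for some $r_0$, every point of $\La$ is within distance $r_0$ of a disc of radius $2$ contained in $\La$, and the same holds for $\La^c$. Half-planes, wedges, $\emptyset$ and $\R^2$ are thick. If $\La$ is regular, the interior and exterior cone conditions show that $L\La$ is thick for large $L$, with $r_0$ independent of $L$. In the next three statements, the constants depend on the sets only through $r_0$. We write $\La^{(1)}$ for the set of points at distance at most $1$ from $\La$.

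\begin{lemma}\label{smallness}
Let $\La$ be thick, let $\mathcal D$ be a product of factors $\pi_1,\pi_2$, and let $\eta>0$. Then, for $0<\eps\le1$ and $f\in\ran P$,
\[
\sup_{\La^{(1)}}|\mathcal Df|+\|1_\La\mathcal Df\|\le C\eps^{-\eta}\|(T_\La+\eps)^{1/2}f\|\,.
\]
\end{lemma}

\begin{proof}
For a lattice square $Q\subset\La$ with centre $a$, let $\tilde Q$ be the concentric square of side $2r_0+10$. These squares cover $\La^{(1)}$. We claim that
\begin{equation}\label{three squares}
\sup_{\tilde Q}|\mathcal Df|\le C\eps^{-\eta}\big(\|f\|_{\Lp^2(Q)}+\eps^{1/2}M\big)\,,\qquad M^2\coloneqq\int\dd y\,\e^{-|y-a|^2/5}|f(y)|^2\,.
\end{equation}
Squaring and summing over $Q$ then proves the lemma.

By a magnetic translation we may assume $a=0$. Let $k$ be the order of $\mathcal D$. By \eqref{P kernel}, $f=Pf$ extends to an entire function on $\C^2$, which is bounded by $C_RM$ on the polydisc of radius $R$. Let $f_m$ be its Taylor polynomial of degree $m$ at $0$. Since $R$ is arbitrary, Cauchy's estimates give, for every $\rho>1$,
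\[
\|f-f_m\|_{\mathsf C^k(\tilde Q)}\le C_\rho\,\rho^{-m}M\,.
\]
An expansion in Legendre polynomials on $Q$ shows that $\|f_m\|_{\mathsf C^k(\tilde Q)}\le b^{m+1}\|f_m\|_{\Lp^2(Q)}$, where $b>1$ depends only on $r_0$ and $k$. Therefore
\[
\|f\|_{\mathsf C^k(\tilde Q)}\le b^{m+1}\big(\|f\|_{\Lp^2(Q)}+2C_\rho\,\rho^{-m}M\big)\,.
\]
Take $\rho=b^{1/\eta}$ and the least $m\in\N$ with $\rho^{-m}\le\eps^{1/2}$. Then $b^m\le b\eps^{-\eta/2}$, and \eqref{three squares} follows.
\end{proof}

For small $s>0$, the function $h_\alpha$ is analytic in the open rhombus with vertices $0$, $1$ and $\frac12\pm\ii s$, and continuous on its closure. Let $\Gamma$ be the left half of the positively oriented boundary of this rhombus. For $\zeta\in\Gamma$ and $t\ge0$ we have $|h_\alpha(\zeta)|\le C|\zeta|^\gamma$ and $|t-\zeta|\ge c(t+|\zeta|)$. Put
\[
G_\zeta^\La\coloneqq(T_\La-\zeta)^{-1}\quad\text{on }\ran P\,,\qquad G^\La_\zeta(x,y)\coloneqq\langle p_x,G^\La_\zeta p_y\rangle\,.
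\]
Cauchy's formula and the symmetry $h_\alpha(\zeta)=h_\alpha(1-\zeta)$ give
\begin{equation}\label{cauchy}
\varrho_\La(x)=-\frac1{2\pi\ii}\int_\Gamma\dd\zeta\,h_\alpha(\zeta)\big(G_\zeta^\La(x,x)+G_\zeta^{\La^c}(x,x)\big)\,.
\end{equation}

The next lemma is a variant of the Combes--Thomas argument \cite{CT73}. Its point is that the decay costs only an arbitrarily small power of $|\zeta|$.

\begin{lemma}\label{resolvent}
Let $\La$ be thick, $\eta>0$, $\zeta\in\Gamma\setminus\{0\}$, $\eps\coloneqq|\zeta|$ and $G\coloneqq G_\zeta^\La$. Put $w\coloneqq1$ on $\La^{(1)}$ and $w\coloneqq\eps^{-1/2}$ elsewhere. Then
\begin{align}
|G(x,y)|&\le C\eps^{-\eta}w(x)w(y)\jb{x-y}^{-N}\,,\label{G bound}\\
\big|\nabla_y\big(G(x,y)G(y,x)\big)\big|&\le C\eps^{-\eta}w(x)^2w(y)^2\jb{x-y}^{-N}\,.\label{grad bound}
\end{align}
\end{lemma}

\begin{proof}
In this proof $\eta$ may be multiplied by a fixed factor from line to line, which is harmless. Write $x_j=X_j+Y_j$ with $Y_1\coloneqq-\pi_2$ and $Y_2\coloneqq\pi_1$. The guiding-centre operator $X_j$ commutes with $Y_1$, $Y_2$ and $P$, and every $Y_j^aP$ is bounded. Fix $j$. As $\e^{\ii sX_j}=\e^{-\ii sY_j}\e^{\ii sx_j}$, we have
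\[
T(s)\coloneqq\e^{\ii sX_j}T_\La\e^{-\ii sX_j}=P\e^{-\ii sY_j}1_\La\e^{\ii sY_j}P\,.
\]
This is norm-smooth in $s$, and $T^{(b)}(0)$ is a linear combination of the operators $(Y_j^aP)^*1_\La Y_j^{b-a}P$. With $\Sigma\coloneqq(T_\La+\eps)^{1/2}$, Lemma \ref{smallness} gives
\[
\|\Sigma^{-1}T^{(b)}(0)\Sigma^{-1}\|\le C\eps^{-\eta}\,.
\]
Moreover, $\|\Sigma G\Sigma\|\le C$ by the spectral theorem. The derivatives $G^{(b)}$ of $G(s)\coloneqq(T(s)-\zeta)^{-1}$ at $s=0$ are linear combinations of products $GT^{(b_1)}(0)G\cdots T^{(b_i)}(0)G$. Hence $\|\Sigma G^{(b)}\Sigma\|\le C\eps^{-\eta}$.

Now we differentiate the identity $\e^{\ii sx_j}G\e^{-\ii sx_j}=\e^{\ii sY_j}G(s)\e^{-\ii sY_j}$ exactly $r$ times at $s=0$. It follows that $(x_j-y_j)^rG(x,y)$ is a linear combination of the numbers
\[
\langle p_x^a,G^{(b)}p_y^c\rangle\,,\qquad a+b+c=r\,,
\]
where $p_x^a\in\ran P$ represents the functional $f\mapsto(Y_j^af)(x)$. We have $\|\Sigma^{-1}p_x^a\|\le C\eps^{-\eta}w(x)$. For $x\in\La^{(1)}$ this is Lemma \ref{smallness}, and otherwise it follows from $\|p_x^a\|\le C$. This proves \eqref{G bound}.

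Applying $\pi_l$ in the variable $x$ to the same representation shows that the kernel $(\pi_lG)(x,y)$ also obeys \eqref{G bound}. So does that of $\pi_lG^*$, as $G^*=G^\La_{\bar\zeta}$. Finally,
\[
-\ii\p_{y_l}\big(G(x,y)G(y,x)\big)=(\pi_lG)(y,x)\,\overline{G^*(y,x)}-G(y,x)\,\overline{(\pi_lG^*)(y,x)}\,,
\]
which gives \eqref{grad bound}.
\end{proof}

For $\dist(y,\p\La)\le1$ we define
\[
v_\La(x,y)\coloneqq\frac1{2\pi\ii}\int_\Gamma\dd\zeta\,h_\alpha(\zeta)\big(G_\zeta^\La(x,y)G_\zeta^\La(y,x)-G_\zeta^{\La^c}(x,y)G_\zeta^{\La^c}(y,x)\big)\,.
\]
By Lemma \ref{resolvent} with $\eta=\gamma/4$, the integral converges and
\begin{equation}\label{v bound}
|v_\La(x,y)|+|\nabla_yv_\La(x,y)|\le C\jb{x-y}^{-N}\,.
\end{equation}
This function is the first variation of the density with respect to the set.

\begin{prop}\label{stability}
Let $\La,\La'$ be thick, $x\in\R^2$, $R\ge1$, and $\delta\coloneqq1_{\La'}-1_\La$. Suppose that every $y\in B_R(x)$ with $\delta(y)\ne0$ has distance at most $1$ from both $\p\La$ and $\p\La'$. Let $N\ge3$ and $J\coloneqq\int_{B_R(x)}\dd y\,|\delta(y)|\jb{x-y}^{-N}$. Then
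\begin{align}
\Big|\varrho_{\La'}(x)-\varrho_\La(x)-\int_{B_R(x)}\dd y\,\delta(y)v_\La(x,y)\Big|&\le C(J^2+R^{-N})\,,\label{second order}\\
|\varrho_{\La'}(x)-\varrho_\La(x)|&\le C(J+R^{-N})\,.\label{first order}
\end{align}
\end{prop}

\begin{proof}
Since $J\le C$, \eqref{first order} follows from \eqref{second order} and \eqref{v bound}. For \eqref{second order} we use \eqref{cauchy}. We treat $G=G_\zeta^\La$ and $G'=G_\zeta^{\La'}$. The complements are treated in the same way, with $-\delta$ in place of $\delta$. We have to integrate
\[
F(\zeta)\coloneqq G'(x,x)-G(x,x)+\int_{B_R(x)}\dd y\,\delta(y)G(x,y)G(y,x)
\]
against $|h_\alpha(\zeta)|\le C\eps^\gamma$, where $\eps=|\zeta|$. Put $\eta\coloneqq\gamma/4$ and $m\coloneqq2N/\gamma$.

By \eqref{G bound}, $|F(\zeta)|\le C\eps^{-1-2\eta}$. So the part of $\Gamma$ with $\eps\le R^{-m}$ contributes at most $CR^{-m\gamma/2}=CR^{-N}$.

For $\eps>R^{-m}$ we use $G'-G=-G\delta G+G\delta G'\delta G$ and split each $\delta$ into its parts inside and outside $B_R(x)$. The term that is linear in the inner part cancels in $F$. The term that is quadratic in the inner part is at most $C\eps^{-1-3\eta}J^2$, because $w=1$ at both intermediate points for both sets. This contributes at most $CJ^2$.

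Every other term contains a factor $G(x,y)$ or $G(y,x)$ with $|x-y|\ge R$. For every $N'$, each kernel is bounded by $C\eps^{-2}\jb\cdot^{-N'}$, so these terms are at most $C\eps^{-6}R^{2-N'}$. We choose $N'\ge6m+N+2$.
\end{proof}

Taking $\La'=\emptyset$ or $\La'=\R^2$, for which the density vanishes, we obtain
\begin{equation}\label{density decay}
\varrho_\La(x)\le C\jb{\dist(x,\p\La)}^{-N}\,.
\end{equation}
Let $\mathcal W$ be a wedge with vertex $0$ and angle $\vartheta\in(0,2\pi)$. For $i=1,2$ let $(s_i,t_i)$ be Cartesian coordinates in which its $i$-th side is $\{s_i>0,\,t_i=0\}$. We define
\begin{equation}\label{def a}
\mathsf a(\vartheta)\coloneqq\int_{\R^2}\dd x\,\Big(\varrho_{\mathcal W}(x)-\sum_{i=1}^21(s_i>0)\,\varrho_\Om(t_i)\Big)\,.
\end{equation}
The integrand is $O(\jb x^{-N})$. Indeed, if $x$ lies in a narrow cone around one side, then $\mathcal W$ agrees with a half-plane in $B_{c|x|}(x)$, and \eqref{first order} applies. All remaining terms are small by \eqref{density decay}. Clearly $\mathsf a(\pi)=0$.

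\begin{proof}[Proof of Theorem \ref{bulk thm}]
Put $R\coloneqq L^{\eta/4}$, so that any power of $L$ times $R^{-N}$ is negligible for large $N$. By \eqref{density decay}, we may disregard all points at distance more than $R$ from $L\p\La$.

\emph{Step 1: one normal segment.} Consider a point of $L\p\La$ whose $4R$-neighbourhood meets only one of the arcs. After a Euclidean motion, the point is $0$ and
\[
L\La\cap B_{4R}(0)=\{y\in B_{4R}(0):y_1>F(y_2)\}\,,\qquad|F(y_2)|\le Cy_2^2/L\le1\,.
\]
Let $\kappa=O(1/L)$ be the curvature at $0$. We claim that
\begin{equation}\label{normal}
\int_{-R}^R\dd t\,(1-\kappa t)\,\varrho_{L\La}(t,0)=\mathsf M+O(L^{-2})\,.
\end{equation}
We apply Proposition \ref{stability} to the sets $\Om$ and $L\La$, at $x=(t,0)$ and with radius $3R$. Then $J\le CL^{-1}\jb t^{3-N}$. By \eqref{first order} and the evenness of $\varrho_\Om$, the term with $\kappa t$ is $O(L^{-2})$. By \eqref{second order}, \eqref{v bound} and \eqref{M as density}, the other term equals
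\[
\mathsf M+\int_{B_{2R}(0)}\dd y\,\delta(y)\,\bar v(y)+O(L^{-2})\,,\qquad\bar v(y)\coloneqq\int_{-R}^R\dd t\,v_\Om((t,0),y)\,.
\]
The antiunitary reflection gives $G_\zeta^{\Om^c}(\iota x,\iota y)=G_\zeta^\Om(y,x)$. Hence $v_\Om(\iota x,\iota y)=-v_\Om(x,y)$, and $\bar v$ is odd in $y_1$. The gradient bound in \eqref{v bound} now yields $|\bar v(y)|\le C|y_1|\jb{y_2}^{1-N}$ for $|y_1|\le1$. So the integral of $\delta\bar v$ is at most $C\int\dd y_2\,F(y_2)^2\jb{y_2}^{1-N}=O(L^{-2})$. This proves \eqref{normal}.

If there are no corners, we integrate \eqref{normal} along $L\p\La$. The Jacobian of normal coordinates is $1-\kappa t$, and we obtain $L|\p\La|\mathsf M+O(L^{-1})$.

\emph{Step 2: corners.} Let $\mathcal T$ be the union of the normal segments $|t|\le R$ over all boundary points at arc distance at least $AR$ from every corner. For a large constant $A$, depending on $\La$, these segments are disjoint and Step 1 applies to them. If there are $m$ corners, then $\mathcal T$ contributes
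\[
(L|\p\La|-2mAR)\,\mathsf M+O(L^{-1})\,.
\]
The rest of the $R$-neighbourhood of $L\p\La$ lies in the discs of radius $2AR$ about the corners.

Let $B$ be one of these discs. Let $\mathcal W$ be the tangent wedge at its centre, with angle $\vartheta$, and put $\mathcal T_{\mathcal W}\coloneqq\bigcup_i\{s_i\ge AR,\,|t_i|\le R\}$. Within distance $O(R)$ of the corner, the arcs and their normal segments deviate from those of $\mathcal W$ by $O(R^2/L)$. Thus $B\setminus\mathcal T$ and $B\setminus\mathcal T_{\mathcal W}$ differ by a set of area $O(R^3/L)$. Moreover, $\varrho_{L\La}-\varrho_{\mathcal W}=O(R^2/L)$ on $B$, by \eqref{first order}. Using the decay of the integrand in \eqref{def a}, we get
\[
\int_{B\setminus\mathcal T}\varrho_{L\La}=\int_{B\setminus\mathcal T_{\mathcal W}}\varrho_{\mathcal W}+O(R^4/L)=\mathsf a(\vartheta)+2AR\,\mathsf M+O(L^{-1+\eta})\,.
\]
Adding all contributions completes the proof.
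\end{proof}

\section{The chiral fermion on several intervals}\label{sec chiral}

Let $p\ge1$ and
\begin{equation}\label{def r}
r(x)\coloneqq-\prod_{j=1}^p\frac{x-u_{2j-1}}{x-u_{2j}}=-1+\sum_{j=1}^p\frac{c_j}{u_{2j}-x}\,.
\end{equation}
The $c_j$ are positive because zeros and poles interlace. The function $r$ is increasing between its poles, positive on $I$, and negative outside $\bar I$. It underlies the diagonalization of the chiral fermion by Casini and Huerta \cite{CH09}; see \cite{LX18,FPS24} for rigorous results on the associated mutual information. We need a version with a sharp cut-off.

For parameters $\rho_-,\rho_+>0$ put
\[
I_L\coloneqq\{s:\rho_-/L<r(s/L)<L/\rho_+\}\,,\qquad I_L'\coloneqq\{s:\rho_-/L<-r(s/L)<L/\rho_+\}\,.
\]
For large $L$, these sets arise from $LI$ and $\R\setminus LI$ by removing an interval of length $\delta_j+o(1)$ on either side of each point $Lu_j$. From the derivatives of $r$ at its zeros and the residues at its poles we read off
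\begin{equation}\label{def delta}
\ln\delta_j=\ln\rho_\mp+\sum_{i\ne j}(-1)^{i+j+1}\ln|u_i-u_j|\,,
\end{equation}
with $\rho_-$ for odd $j$ and $\rho_+$ for even $j$. Let $C_L$ be the operator on $\Lp^2(\R)$ with kernel
\[
C_L(s,t)\coloneqq1_{I_L}(s)\,\frac{\ii}{2\pi(s-t)}\,1_{I_L'}(t)\,.
\]
Equivalently, $C_L=1_{I_L}\Theta1_{I_L'}$, where $\Theta$ is the projection onto positive frequencies.

\begin{prop}\label{chiral}
Let $\mathsf I\coloneqq(1+\alpha)/(24\alpha)$. For large $L$ we have $C_L\in\mathcal S^\sigma$, and there is a constant $\mathsf c$, depending only on $\alpha$, such that
\[
\Phi(C_L)=p\,\mathsf I\,\ln\frac{L^2}{\rho_-\rho_+}+p\,\mathsf c+o(1)\,.
\]
\end{prop}

\begin{proof}
\emph{Step 1: reduction to a Wiener--Hopf operator.} With $f_j(x)\coloneqq\sqrt{c_j}/(u_{2j}-x)$, \eqref{def r} gives
\begin{equation}\label{clark}
\frac{r(x)-r(y)}{x-y}=\sum_{j=1}^pf_j(x)f_j(y)\,.
\end{equation}
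For $\xi\ne-1$, the equation $r(x)=\xi$ has $p$ real solutions $x_1,\dots,x_p$. By \eqref{clark}, the matrix $\big(f_j(x_i)/\sqrt{r'(x_i)}\big)_{ij}$ is orthogonal. Hence
\[
(\mathcal U\psi)(x)\coloneqq\sum_jf_j(x)\,\psi_j(r(x))
\]
defines a unitary map $\mathcal U:\Lp^2(\R,\C^p)\to\Lp^2(\R)$. If $B$ has the scalar kernel $B(\xi,\xi')$, then $\mathcal U(B\otimes1)\mathcal U^*$ has the kernel $B(r(x),r(y))\sum_jf_j(x)f_j(y)$.

By \eqref{clark} and a dilation by $L$, the operator $C_L$ is therefore unitarily equivalent to $p$ copies of the operator with kernel $\ii/(2\pi(\xi-\xi'))$, where $\xi$ and $-\xi'$ lie in $(\rho_-/L,L/\rho_+)$. We substitute $\xi=\e^s$ and $\xi'=-\e^{s'}$. This shows that $C_L$ has the singular values of $p$ copies of the operator $W_\ell$ on $\Lp^2((0,\ell))$ with kernel $k(s-s')$, where
\[
k(s)\coloneqq\frac1{4\pi\cosh(s/2)}\,,\qquad\ell\coloneqq\ln\frac{L^2}{\rho_-\rho_+}\,.
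\]
By Lemma \ref{smooth kernel}, $W_\ell\in\mathcal S^\sigma$.

\emph{Step 2: asymptotics of $W_\ell$.} We have $\int\dd s\,\e^{\ii\xi s}k(s)=1/(2\cosh\pi\xi)$. Define
\[
\mathsf I(f)\coloneqq\int_\R\frac{\dd\xi}{2\pi}\,f\Big(\frac1{4\cosh^2\pi\xi}\Big)\,,\qquad\mathcal R_\ell(f)\coloneqq\tr f(W_\ell^2)-\ell\,\mathsf I(f)\,.
\]
For $m\ge2$, Kac's formula \cite{Kac54} reads
\[
\tr W_\ell^m=\int_{\R^{m-1}}\dd s\;k(s_1)k(s_2-s_1)\cdots k(-s_{m-1})\,\big(\ell-\operatorname{diam}\{0,s_1,\dots,s_{m-1}\}\big)_+\,.
\]
It shows that $\mathcal R_\ell(f)$ converges as $\ell\to\infty$ for every polynomial $f$ with $f(0)=0$.

All derivatives of $k$ decay exponentially. Lemma \ref{smooth kernel}, applied to pairs of unit intervals, thus gives $\|W_{2\ell}-W_\ell\oplus W_\ell\|_\sigma\le C$. By \eqref{sobolev},
\[
|\mathcal R_{2\ell}(f)-2\mathcal R_\ell(f)|\le C\|f\|_{(\gamma)}\,.
\]
For polynomials, $2^{-i}\mathcal R_{2^i\ell}(f)\to0$ as $i\to\infty$, and telescoping yields $|\mathcal R_\ell(f)|\le C\|f\|_{(\gamma)}$ uniformly in $\ell$. For fixed $\ell$, the functional $\mathcal R_\ell$ is continuous in $\|\cdot\|_{(\gamma)}$. Approximating $g$ by polynomials, we conclude that $\mathcal R_\ell(g)$ has a limit $\mathsf c$.

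Finally, the substitution $t=(1+\e^{2\pi\xi})^{-1}$ gives
\[
\mathsf I(g)=\frac1{4\pi^2}\int_0^1\dd t\,\frac{h_\alpha(t)}{t(1-t)}=\frac{1+\alpha}{24\alpha}\,,
\]
where the value of the integral is taken from \cite{LSS14}.
\end{proof}

\section{Estimates at the contact points}\label{sec contact}

Let $\La$ be transversal with $p\ge1$. The doubled set $\tilde\La\coloneqq\La\cup\iota\La\cup(\{0\}\times I)$ is a regular region. Its boundary has length $2|\p^+\La|$, and its corner angles are the $2\theta_j$ and each $\vartheta_i$ twice. We abbreviate
\[
U\coloneqq L\La\,,\quad U'\coloneqq\Om\setminus U\,,\qquad V\coloneqq\R^+\times I_L\,,\quad V'\coloneqq\R^+\times I_L'\,,
\]
and define
\begin{gather*}
K\coloneqq1_UP^+1_{U'}\,,\qquad\tilde K\coloneqq1_{L\tilde\La}P1_{\R^2\setminus L\tilde\La}\,,\qquad A_0\coloneqq1_UP1_{U'}\,,\qquad\tilde A_0\coloneqq1_{\iota U}P1_{\iota U'}\,,\\
A_m\coloneqq\mathsf s_m|\phi_m\rangle\langle\phi_m|\otimes\e^{\ii k_mx_2}C_L\e^{-\ii k_mx_2}\,,\qquad1\le m\le\nu\,.
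\end{gather*}
All of these are contractions, and for each $L$ they lie in $\mathcal S^\sigma$, by \eqref{local} and Proposition \ref{chiral}.

Each of them is an operator that commutes with the $\tau_j$, placed between two indicator functions. After translation by $z_j$, the indicator functions converge almost everywhere. So all these families are convergent. Their $j$-th profiles depend only on $\theta_j$, on the parity of $j$ and, for $A_1,\dots,A_\nu$, on $\delta_j$.

\begin{prop}\label{concentration}
The following families are concentrated:
\begin{enumerate}
\item[(i)] $\tilde K-A_0-\tilde A_0$;
\item[(ii)] $K-\sum_{m=0}^\nu A_m$;
\item[(iii)] $A_m^*A_{m'}$ and $A_mA_{m'}^*$, for $0\le m,m'\le\nu$ with $m\ne m'$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: geometry.} Let $Z\coloneqq\R^+\times LI$ and $Z'\coloneqq\Om\setminus Z$. If $x$ lies in one of the symmetric differences $U\triangle Z=U'\triangle Z'$, $V\triangle Z$ or $V'\triangle Z'$, then
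\begin{equation}\label{cone}
|x_2-Lu_j|\le C\jb{x_1}\quad\text{for some }j\,.
\end{equation}
For the first set this follows from transversality and scaling, and for the others from the description of $I_L$ and $I_L'$. If instead $x\in Z$ and $y\in Z'$, then some $Lu_j$ lies between $x_2$ and $y_2$. Therefore, whenever $x\in U\cup V$ and $y\in U'\cup V'$,
\begin{equation}\label{geometry}
|x-z_j|+|y-z_j|\le C\big(1+|x_1|+|y_1|+|x_2-y_2|\big)\quad\text{for some }j\,.
\end{equation}
This remains true if $x$ or $y$ is reflected by $\iota$.

\emph{Step 2: the bulk terms.} Let $D$ be one of $\tilde K-A_0-\tilde A_0$, $\e^{-x_1}A_0$ and $A_0\e^{-x_1}$. In the first case, the kernel is supported where $x$ and $y$ lie on opposite sides of $\p\Om$, so that $|x_1|+|y_1|\le|x-y|$. In all three cases, \eqref{P kernel} gives
\[
|D(x,y)|\le C\e^{-c(|x_1|+|y_1|+|x_2-y_2|)}\,,
\]
and \eqref{geometry} holds on the support of the kernel. Thus $|D(x,y)|\le C\sum_j\e^{-c(|x-z_j|+|y-z_j|)}$. By \eqref{local}, the same bound holds for $\|1_QD1_{Q'}\|_q$, with $x,y$ the centres of the lattice squares $Q,Q'$. Hence $\sup_L\|D\|_q<\infty$, and $D$ is concentrated by Lemma \ref{criterion}. This proves (i).

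Since $\e^x\phi_m\in\Lp^2(\R^+)$, the families $\e^{x_1}A_m$ and $A_m\e^{x_1}$ are convergent for $m\ge1$. Therefore
\[
A_0^*A_m=(\e^{-x_1}A_0)^*(\e^{x_1}A_m)\qquad\text{and}\qquad A_0A_m^*=(A_0\e^{-x_1})(A_m\e^{x_1})^*
\]
are concentrated, and so are their adjoints. This proves (iii) when one index is $0$.

\emph{Step 3: a bound on shells.} Let $B$ have the kernel
\[
1_X(x)\,\e^{\ii k(x_2-y_2)}e(x_1,y_1,x_2-y_2)\,1_{X'}(y)\,,
\]
where $e$ satisfies \eqref{symbol}, $X,X'\subset\Om$, and \eqref{geometry} holds on $X\times X'$. We claim that
\begin{equation}\label{shell}
\sup_{l,L}\|B\chi_l\|_q<\infty\qquad\text{for all }q>0\,.
\end{equation}
We may assume $q\le1$ and drop the unitary phase factors. Fix a small $c>0$. By Lemma \ref{smooth kernel}, a lattice square $Q$ satisfies $\|B1_Q\|_q\le C\jb{\dist(Q,\p\Om)}^{-N}$. The shell is covered by $O(4^l)$ such squares. This settles bounded values of $l$, and also the part of the shell where $y_1\ge c2^l-1$.

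We cover the remaining part by rectangles $\mathcal Q=[i,i+1]\times\mathcal J$, where $i\in\N$, $i+1\le c2^l$, and $\mathcal J$ runs through a bounded number of intervals of length $c2^l$. Suppose that $\mathcal Q$ contains a point of $X'$ that lies in the shell. If $c$ is small and $l$ is large, \eqref{geometry} then implies
\[
x_1+|x_2-y_2|\ge c2^l\qquad\text{for all }x\in X,\ y\in\mathcal Q\,.
\]
By \eqref{symbol}, it follows that
\[
\Big(\int_X\dd x\,\big|\p_{y_1}^a\p_{y_2}^be(x_1,y_1,x_2-y_2)\big|^2\Big)^{1/2}\le C\jb i^{-N}2^{-l(b+1/2)}\,,\qquad y\in\mathcal Q\,.
\]
Lemma \ref{smooth kernel} gives $\|B1_{\mathcal Q}\|_q\le C\jb i^{-N}$, and summation proves \eqref{shell}.

By Proposition \ref{kernel prop}, the operator $K-A_0=1_UE1_{U'}$ is a sum of such operators $B$. For $m\ge1$, the operators $A_m$ and $A_m^*$ are of this form as well. Indeed, $\dist(I_L,I_L')\ge c$, so the factor $1/(x_2-y_2)$ can be cut off smoothly near its singularity. Hence all remaining families in (ii) and (iii) have property (c) of Lemma \ref{criterion}.

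\emph{Step 4: proof of (ii).} Let $D\coloneqq1_UE1_{U'}-\sum_{m\ge1}A_m$. Property (b) is clear, so we check (a). On $(U\times U')\cap(V\times V')$, \eqref{symbol asymp} gives
\[
|D(x,y)|\le C\jb{x_1}^{-N}\jb{y_1}^{-N}\jb{x_2-y_2}^{-2}\,.
\]
Here some $Lu_j$ lies between $x_2$ and $y_2$, so $\jb{x_2-y_2}^2\ge\jb{x_2-Lu_j}\jb{y_2-Lu_j}$, and (a) follows.

On the rest of the support we have $|D(x,y)|\le C\jb{x_1}^{-N}\jb{y_1}^{-N}\jb{x_2-y_2}^{-1}$, and one of the two points, say $x$, satisfies \eqref{cone}. Then
\[
\jb{x_2-Lu_j}\le C\jb{x_1}\,,\qquad\jb{y_2-Lu_j}\le C\jb{x_1}\jb{x_2-y_2}\,,
\]
and (a) follows again.

\emph{Step 5: proof of (iii) for $m,m'\ge1$.} The kernel of $A_m^*A_{m'}$ is supported on $V'\times V'$. Up to a constant factor, it equals
\[
\phi_m(x_1)\phi_{m'}(y_1)\int_{I_L}\dd s\,\e^{\ii k_m(x_2-s)+\ii k_{m'}(s-y_2)}f(s)\,,\qquad f(s)\coloneqq\frac1{(s-x_2)(s-y_2)}\,.
\]
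This expression is invariant under a common shift of $x_2$, $y_2$ and $I_L$, so (b) follows by dominated convergence.

On each component of $I_L$, the function $f$ has constant sign and $|f|$ is convex, since $\ln|f|$ is convex. So $\int|f'|$ is at most the sum of the values of $|f|$ at the two end points. As $k_m\ne k_{m'}$, an integration by parts bounds the integral by $C\sum_j|f(s_j)|$, where $s_j=Lu_j+O(1)$ are the end points of $I_L$. Since $\dist(I_L,I_L')\ge c$, we have
\[
|f(s_j)|\le C\jb{x_2-Lu_j}^{-1}\jb{y_2-Lu_j}^{-1}\,.
\]
This is (a). For $A_mA_{m'}^*$ we exchange $I_L$ and $I_L'$ and note that $f(\pm\infty)=0$.
\end{proof}

\section{Proof of the main theorem}\label{sec proof}

\begin{proof}[Proof of Theorem \ref{main thm}]
If $p=0$, then $\dist(L\La,\p\Om)\ge cL$. By \eqref{local}, the two blocks in \eqref{S as Phi} for the set $L\La$ differ by $O(L^{-N})$ in $\mathcal S^\sigma$. The claim follows from \eqref{Phi cont} and Theorem \ref{bulk thm}.

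Let $p\ge1$. In what follows, a subscript $\mp$ stands for $-$ if $j$ is odd and for $+$ if $j$ is even.

The operators $A_0$ and $\tilde A_0$ are antiunitarily equivalent, and $A_0^*\tilde A_0=A_0\tilde A_0^*=0$. Lemma \ref{gluing} and Proposition \ref{concentration}(i) give
\[
S_\alpha(L\tilde\La)=\Phi(\tilde K)=2\Phi(A_0)+\sum_j\tilde\Delta_\mp(\theta_j)+o(1)\,,
\]
with two functions $\tilde\Delta_-,\tilde\Delta_+$ that do not depend on $\La$. Theorem \ref{bulk thm} for $\tilde\La$ therefore yields
\begin{equation}\label{A0 asymp}
\Phi(A_0)=L|\p^+\La|\,\mathsf M+\sum_i\mathsf a(\vartheta_i)+\frac12\sum_j\big(\mathsf a(2\theta_j)-\tilde\Delta_\mp(\theta_j)\big)+o(1)\,.
\end{equation}

Next, $\Phi(A_m)=\Phi(C_L)$ for $m\ge1$. We apply Lemma \ref{gluing} to $K,A_0,\dots,A_\nu$, which is allowed by Proposition \ref{concentration}(ii) and (iii). Together with Proposition \ref{chiral}, this gives
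\begin{equation}\label{K asymp}
S_\alpha^+(L\La)-\Phi(A_0)=p\nu\,\mathsf I\ln\frac{L^2}{\rho_-\rho_+}+p\nu\,\mathsf c+\sum_j\Delta_\mp(\theta_j,\delta_j)+o(1)\,.
\end{equation}
The functions $\Delta_-,\Delta_+$ again do not depend on $\La$.

The left-hand side of \eqref{K asymp} does not depend on $\rho_\pm$. We use this for a triangle with base $I=(0,1)$, for which $\delta_1=\rho_-$ and $\delta_2=\rho_+$. Every angle in $(0,\pi)$ occurs at either end of the base of such a triangle. Varying $\rho_-$ and $\rho_+$ separately, we find
\[
\Delta_\mp(\theta,\delta)=\Delta_\mp(\theta,1)+\nu\,\mathsf I\ln\delta\qquad\text{for all }\theta\in(0,\pi),\ \delta>0\,.
\]
We return to a general $\La$ and take $\rho_\pm=1$. By \eqref{def delta} and $\sum_{i<j}(-1)^{i+j+1}=p$, the logarithms add up to
\[
\nu\,\mathsf I\Big(2p\ln L+\sum_j\ln\delta_j\Big)=2\nu\,\mathsf I\sum_{i<j}(-1)^{i+j+1}\ln\big(L|u_i-u_j|\big)\,.
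\]
Adding \eqref{A0 asymp} and \eqref{K asymp} gives \eqref{main eq}, with $\mathsf b(\theta_j)$ replaced by $\mathsf b_\mp(\theta_j)$, where
\[
\mathsf b_\mp(\theta)\coloneqq\Delta_\mp(\theta,1)+\tfrac12\big(\mathsf a(2\theta)-\tilde\Delta_\mp(\theta)+\nu\,\mathsf c\big)\,.
\]

It remains to remove the dependence on the parity. The antiunitary map $f\mapsto\overline{f(x_1,-x_2)}$ commutes with $H^+$, so a triangle and its mirror image have the same entropy. Hence
\[
\mathsf b_-(\theta)+\mathsf b_+(\theta')=\mathsf b_-(\theta')+\mathsf b_+(\theta)\qquad\text{whenever }\theta+\theta'<\pi\,.
\]
So $\mathsf b_+-\mathsf b_-$ is constant. As there are equally many odd and even indices, we may take $\mathsf b\coloneqq(\mathsf b_++\mathsf b_-)/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{leading cl}]
Let $\La_\eps$ be obtained from $\La$ by removing the closed discs of radius $\eps$ about the finitely many exceptional points. By Sard's theorem, for almost every small $\eps$ the circles are transversal to $\p^+\La$. The circles that meet $\p\Om$ do so at right angles. For such $\eps$, the set $\La_\eps$ is a transversal region, and $|\p^+\La_\eps|\to|\p^+\La|$ as $\eps\to0$.

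Put $Y\coloneqq L(\La\setminus\La_\eps)$. The difference of the blocks in \eqref{S as Phi} for $L\La$ and $L\La_\eps$ is
\[
1_YP^+1_{\Om\setminus L\La}-1_{L\La_\eps}P^+1_Y=-1_Y[P^+,1_Y]1_{\Om\setminus L\La}-1_{L\La_\eps}[P^+,1_Y]1_Y\,.
\]
So \eqref{Phi cont} gives
\[
|S^+_\alpha(L\La)-S^+_\alpha(L\La_\eps)|\le C\|[P,1_Y]\|_\sigma^\sigma+C\|E1_Y\|_\sigma^\sigma\,.
\]
The set $Y$ meets at most $C(1+\eps L)$ rows of lattice squares. By \eqref{local}, the last term is thus at most $C(1+\eps L)$.

Let $m(\eps)$ be the length of the part of $\p^+\La$ within distance $2\eps$ of the exceptional points. For large $L$, a lattice square that meets one of the finitely many scaled arcs has a piece of that arc of length at least $1$ within distance $1$. Hence $\p Y$ meets at most $CL(\eps+m(\eps))$ lattice squares for large $L$. By \eqref{commutator} and Theorem \ref{main thm},
\[
\limsup_{L\to\infty}\Big|\frac{S_\alpha^+(L\La)}L-|\p^+\La_\eps|\,\mathsf M\Big|\le C\big(\eps+m(\eps)\big)\,,
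\]
with $C$ independent of $\eps$. Since $m(\eps)\to0$ as $\eps\to0$, the claim follows.
\end{proof}

\section{Discussion and open questions}

Pfeiffer and Spitzer \cite{PS26} presented the half-plane model as an example in which absolutely continuous spectrum does not lead to an enhanced area law. Theorem \ref{main thm} shows that this spectrum does produce a logarithm. The states at the Fermi energy are confined to a line, so the logarithm is multiplied by the number of points at which this line crosses $\overline{\p^+\La}$, rather than by a length. Its coefficient counts Fermi momenta regardless of their direction of propagation. It can therefore differ from the number of filled Landau levels, as it does for the Neumann condition.

Some questions remain. We have no closed formula for $\mathsf a$ and $\mathsf b$; numerical values of the corner terms for the lowest Landau level are given in \cite{RS10,RBW20}. Our approximation argument gives no rate for the error in \eqref{main eq}. Finally, for tangential contact we obtain only the leading term. What is the second term in that case?

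\end{document}
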